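\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The Penrose Inequality with Angular Momentum]{The Penrose Inequality with Angular Momentum for Flat and Anti-de Sitter Cohomogeneity One Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp spacetime Penrose inequality with angular momentum for $\mathrm{U}(n+1)$-invariant initial data of dimension $2(n+1)$, $n\geq1$, with zero or negative cosmological constant. Maximality is not assumed, and equality holds only for slices of the Myers-Perry(-AdS) black holes with equal angular momenta. In the Anti-de Sitter case we also allow matter to carry angular momentum, and find the least energy permitted by the dominant energy condition for every horizon area and angular momentum. It equals the Myers-Perry-AdS energy exactly up to the Hawking-Reall bound, and beyond that bound it grows linearly in the angular momentum, as the grey galaxy proposal predicts. Lastly, we show that the Myers-Perry(-AdS) solutions are the only stationary vacuum black holes with this symmetry, extreme ones included.
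\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Penrose \cite{Pen} argued that if collapse ends in a stationary black hole without naked singularities, then the initial mass is at least that of a stationary black hole with the initial horizon area $\cA$. If the angular momentum $\cJ$ is conserved, the comparison should be with a rotating black hole. In four spacetime dimensions this predicts
\begin{equation}\label{kerr}
m^2\geq\frac{\cA}{16\pi}+\frac{4\pi\cJ^2}{\cA},
\end{equation}
with equality for Kerr. Such predictions are tested on initial data sets $(M^d,g,k)$, whose matter densities are defined by
\begin{equation}\label{constraints}
16\pi\mu=R+(\mathrm{Tr}_gk)^2-|k|_g^2+d(d-1)\lambda,\qquad 8\pi J=\mathrm{div}_g\left(k-(\mathrm{Tr}_gk)g\right).
\end{equation}
We take $\lambda=0$ for asymptotically flat data, and $\lambda=1$ for the asymptotically hyperbolic data that arise in asymptotically Anti-de Sitter (AdS) spacetimes. The \emph{dominant energy condition} is $\mu\geq|J|_g$. A closed hypersurface $\Sigma$ is an \emph{apparent horizon} if one of its null expansions $\theta_\pm=H\pm\mathrm{Tr}_\Sigma k$ vanishes. It is \emph{outermost} if no apparent horizon of either sign encloses it.

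The inequality without angular momentum is by now well understood. The time symmetric asymptotically flat case is due to Huisken-Ilmanen \cite{HI}, Bray \cite{Bray}, Bray-Lee \cite{BL} and Bi-Zhu \cite{BZ}. For general $k$, it was proved in spherical symmetry in \cite{Hay,MM}, and for $\mathrm{SU}(n+1)$-invariant data with $\lambda=0,1$ by Khuri-Kunduri \cite{KK}. Recent manuscripts of OpenAI remove the symmetry, in all dimensions when $\lambda=0$ \cite{O1} and for $d=3$ when $\lambda=1$ \cite{O2}.

Much less is known with angular momentum. Penrose-type bounds for maximal data with axial symmetries were found in \cite{KSW} for $d=3$ and in \cite{AK} for $d=4$, and \eqref{kerr} is proved for axisymmetric electrovacuum data in \cite{O3}. These arguments reduce the problem to harmonic maps on a surface. That reduction fails in the presence of a cosmological constant, and also for asymptotically flat data with $d>4$. To our knowledge, no sharp Penrose inequality with angular momentum has appeared for $\lambda=1$ and $d\geq3$, or for $\lambda=0$ and $d\geq5$.

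We prove such inequalities in every even dimension $d=2(n+1)$, $n\geq1$, for data invariant under a cohomogeneity one action of $\mathrm{U}(n+1)$. When $n>1$ this is the class studied in \cite{KK}, and when $n=1$ it is the biaxial part of that class. The precise asymptotics are given in Section \ref{sec2}. The orbits are spheres $\Sigma_s\cong S^{2n+1}$, labelled by their distance $s$ from the boundary. Let $\eta$ generate the Hopf action, with period $2\pi$, and let $\omega_{2n+1}$ be the volume of the unit sphere. We normalize the total energy $E$ as in \cite{KK}, and set
\begin{equation}\label{defJ}
\cJ=\frac{1}{(2n+1)\omega_{2n+1}}\lim_{s\to\infty}\int_{\Sigma_s}k(\partial_s,\eta)\,dV.
\end{equation}
Both $E$ and $\cJ$ are then the usual physical charges divided by $(2n+1)\omega_{2n+1}/8\pi$.

The comparison spacetimes are the Myers-Perry(-AdS) black holes with equal angular momenta \cite{MP,HHT,GLPP}. They are labelled by a horizon radius $r_+>0$ and a parameter $Y$ with
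\begin{equation}\label{range}
0\leq Y\leq n+(n+1)L,\qquad L:=\lambda r_+^2,
\end{equation}
where the upper endpoint gives an extreme black hole. Their area, angular momentum and energy are
\begin{equation}\label{charges}
\begin{gathered}
\frac{\cA}{\omega_{2n+1}}=r_+^{2n+1}\sqrt{1+Y},\qquad
\cJ=\frac{n+1}{2n+1}\frac{\cA}{\omega_{2n+1}}\sqrt{Y(1+L)},\\
E=\frac{r_+^{2n}}{2}\left((1+Y)(1+L)+\frac{YL}{2n+1}\right).
\end{gathered}
\end{equation}
At fixed $\cA$, the quantity $L$ is a nonnegative multiple of $(1+Y)^{-1/(2n+1)}$. Hence \eqref{range} restricts $Y$ to a compact interval, on which $\cJ$ increases strictly from $0$ to a value $\cJ_{\mathrm{ext}}(\cA)$. For $|\cJ|\leq\cJ_{\mathrm{ext}}(\cA)$ there is therefore exactly one black hole with area $\cA$ and angular momentum $|\cJ|$, and we denote its energy by $E_{\mathrm{MP}}(\cA,\cJ)$. We call a data set a \emph{slice} of this black hole if, possibly after replacing $k$ by $-k$, its interior is induced by an equivariant spacelike embedding into the exterior region $r>r_+$.

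\begin{theorem}\label{thm1}
Let $(M^{2(n+1)},g,k)$, $n\geq1$, be a $\mathrm{U}(n+1)$-invariant initial data set, asymptotically flat or asymptotically hyperbolic, whose boundary is an outermost apparent horizon of area $\cA$. Assume the dominant energy condition and $J(\eta)=0$. Then $|\cJ|\leq\cJ_{\mathrm{ext}}(\cA)$ and
\begin{equation}\label{main1}
E\geq E_{\mathrm{MP}}(\cA,\cJ).
\end{equation}
Equality holds in \eqref{main1} if and only if the data are a slice of the Myers-Perry(-AdS) black hole with this area and angular momentum.
\end{theorem}

The hypothesis $J(\eta)=0$ says that matter carries no angular momentum, and it holds in vacuum. In the asymptotically flat case $E$ is the ADM mass $m$, and the conclusions read
\begin{equation}
m\geq\frac12\left(\frac{\cA}{\omega_{2n+1}}\right)^{\frac{2n}{2n+1}}(1+Y)^{\frac{n+1}{2n+1}},\qquad
Y=\left(\frac{(2n+1)\omega_{2n+1}\cJ}{(n+1)\cA}\right)^2\leq n.
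\end{equation}

In flat space a hypothesis such as $J(\eta)=0$ is needed, since distant matter can carry angular momentum at almost no cost in energy. In AdS this is not so. Angular momentum costs at least its own amount of energy \cite{CMT}, and one may ask for the best bound under the dominant energy condition alone. The answer turns out to depend on the Hawking-Reall bound \cite{HR}, which asks that the angular velocity $\Omega$ of the horizon be at most $1$. This bound is equivalent to $Y\leq L$. Given $\cA$, define $r_*>0$ by $r_*^{2n+1}\sqrt{1+r_*^2}=\cA/\omega_{2n+1}$. The black hole of area $\cA$ with $\Omega=1$ has $r_+=r_*$, and its angular momentum is
\begin{equation}
\cJ_*(\cA)=\frac{n+1}{2n+1}\,r_*^{2n+2}(1+r_*^2)<\cJ_{\mathrm{ext}}(\cA).
\end{equation}

\begin{theorem}\label{thm2}
Let $(M^{2(n+1)},g,k)$, $n\geq1$, be an asymptotically hyperbolic $\mathrm{U}(n+1)$-invariant initial data set, whose boundary is an outermost apparent horizon of area $\cA$. Assume the dominant energy condition.
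\begin{enumerate}
\item[(i)] If $|\cJ|\leq\cJ_*(\cA)$, then $E\geq E_{\mathrm{MP}}(\cA,\cJ)$, with the same equality case as in Theorem \ref{thm1}.
\item[(ii)] For every value of $\cJ$,
\begin{equation}\label{main2}
E-|\cJ|\geq\frac12r_*^{2n}+\frac{n}{2n+1}r_*^{2n+2}.
\end{equation}
Equality holds if and only if the data are a slice of the Myers-Perry-AdS black hole of area $\cA$ with $\Omega=1$.
\item[(iii)] For every $\cA$ and every $|\cJ|>\cJ_*(\cA)$, there are data satisfying these hypotheses for which the two sides of \eqref{main2} are arbitrarily close.
\end{enumerate}
\end{theorem}

Thus the infimum of the energy is determined for all $(\cA,\cJ)$. By (ii) and (iii), the inequality in (i) fails whenever $\cJ_*<|\cJ|<\cJ_{\mathrm{ext}}$, so the Hawking-Reall bound is the exact threshold. The resulting phase diagram is the one proposed on thermodynamic grounds in \cite{Kim,Baj}, where the dominant state beyond the threshold is a \emph{grey galaxy}: a black hole with $\Omega=1$ surrounded by distant, rapidly rotating matter. Theorem \ref{thm2} may be read as a rotating version, within this symmetry class, of the holographic Penrose inequality of Engelhardt-Horowitz \cite{EH}. Note also that \eqref{main2} implies the linear bound
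\begin{equation}
E-|\cJ|>\frac{n}{2n+1}\frac{\cA}{\omega_{2n+1}},
\end{equation}
whose constant is optimal as $\cA\to\infty$.

Penrose's argument presupposes that the final stationary state is known. For $n=1$ and $\lambda=0$ this is supplied by \cite{MI,FL}. For rotating black holes in higher dimensions or in AdS, uniqueness has been a standing problem, see \cite{HoI}. We settle it in the present class.

\begin{theorem}\label{thm3}
Let $n\geq1$ and $\lambda\in\{0,1\}$. Every stationary $\mathrm{U}(n+1)$-invariant vacuum black hole exterior, in the sense of Section \ref{sec6}, is a Myers-Perry(-AdS) exterior with equal angular momenta. The horizon may be degenerate.
\end{theorem}

The proofs of Theorems \ref{thm1} and \ref{thm2} begin from the radial form of the constraints, which underlies the monotonicity of the Hawking mass in \cite{Hay,MM,DH,KK}. The Hawking mass itself cannot give a sharp result, because it is not constant on a rotating black hole. We instead regard the squashing of the orbits as a control, and use the classical verification method for Hamilton-Jacobi equations. The new ingredient is an explicit barrier for $\sqrt{\theta_+\theta_-}$, which is affine in the angular momentum density and in the twist of the Hopf fibers. The Hamilton-Jacobi inequality then becomes a convexity statement, and in Theorem \ref{thm2} the required convexity follows from the Hawking-Reall bound. Theorem \ref{thm3} comes from a divergence identity in the spirit of Robinson \cite{Rob}.

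The symmetry is used throughout, and we do not treat Kerr-AdS or the triaxial $\mathrm{SU}(2)$-invariant data. In high dimensions Theorem \ref{thm1} is not expected to hold with the Hopf symmetry alone, in view of the instability found numerically in \cite{Dias}.

Section \ref{sec2} describes the initial data and the black holes, and Section \ref{sec3} develops the comparison argument. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. An algebraic identity is verified in the appendix.

\section{Cohomogeneity One Initial Data Sets}\label{sec2}

\subsection{The constraints as a radial system}
A $\mathrm{U}(n+1)$-invariant data set is a smooth pair on $M=[0,\infty)\times S^{2n+1}$ of the form
\begin{align}\label{data}
\begin{split}
g&=ds^2+P^2(d\psi+A)^2+Q^2g_{FS},\\
k&=k_a\,ds^2+2\kappa P\,ds\,(d\psi+A)+k_bP^2(d\psi+A)^2+k_cQ^2g_{FS},
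\end{split}
\end{align}
with coefficients depending only on $s$. Here $g_{FS}$ is the Fubini-Study metric on $\mathbb{CP}^n$, the sum $(d\psi+A)^2+g_{FS}$ is the unit round metric, and $\eta=\partial_\psi$. For $n>1$, all the $\mathrm{SU}(n+1)$-invariant data of \cite{KK} have this form by \cite[Proposition 2.1]{KK}. A prime will denote $d/ds$, and we put
\begin{equation}
\begin{gathered}
V=PQ^{2n}=\rho^{2n+1}=e^x,\qquad\beta=\log\frac PQ,\qquad b=\frac{P}{Q^2},\qquad j=PV\kappa,\\
p_1=\frac{P'}{P},\qquad p_2=\frac{Q'}{Q},\qquad H=p_1+2np_2,\qquad\sigma=p_1-p_2,\\
T=k_b+2nk_c,\qquad\sigma_k=k_b-k_c.
\end{gathered}
\end{equation}
The orbit $\Sigma_s$ has area $\omega_{2n+1}V$, mean curvature $H$ and null expansions $H\pm T$. Moreover $(2n+1)\cJ=\lim_{s\to\infty}j$. Three constants will recur:
\begin{equation}
\ve=\frac{2n+2}{2n+1},\qquad c=\frac{2n}{2n+1},\qquad\ell=(2n+2)\lambda.
\end{equation}

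Let $\rho_\lambda=\sqrt{1+\lambda\rho^2}$. The data are \emph{asymptotically flat} ($\lambda=0$) or \emph{asymptotically hyperbolic} ($\lambda=1$) if $\rho\to\infty$ and, for some $\tau>n+\lambda$,
\begin{equation}\label{decay}
\begin{gathered}
\rho'/\rho_\lambda=1+O_1(\rho^{-\tau}),\qquad\beta=O_2(\rho^{-\tau}),\\
k_a,k_b,k_c,\kappa=O_1(\rho_\lambda\rho^{-1-\tau}),\qquad\mu,|J|_g=O(\rho_\lambda^2\rho^{-2-2\tau}).
\end{gathered}
\end{equation}
The subscripts count derivatives $\rho\partial_\rho$. These are the fall-off rates of \cite[Proposition 2.1]{KK}, written in terms of the area radius $\rho$.

Suppose that $\partial M=\Sigma_0$ is an outermost apparent horizon. Both null expansions are positive for large $s$, and neither can vanish at any $s>0$. Hence
\begin{equation}\label{outer}
H>|T|\ \text{ for }s>0,\qquad H=|T|\ \text{ at }s=0.
\end{equation}
This is the only use made of the outermost condition. It shows that $x$ is a coordinate for $s>0$. We write $x_0$ for its boundary value, use a dot for $d/dx=H^{-1}d/ds$, and set
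\begin{equation}
\theta=\sqrt{\theta_+\theta_-}=\sqrt{H^2-T^2}.
\end{equation}

The energy $E$ is the ADM energy if $\lambda=0$, and the Chru\'sciel-Herzlich energy \cite{CH} if $\lambda=1$. The linear momentum vanishes, since $\mathrm{U}(n+1)$ fixes no nonzero vector. We will use the formula
\begin{equation}\label{energy}
E=\lim_{\rho\to\infty}\frac{\rho^{2n}}{2}\left(1+\lambda\rho^2-\frac{\rho^2\theta^2}{(2n+1)^2}\right).
\end{equation}
To see this, compare $g$ with the background $\rho_\lambda^{-2}d\rho^2+\rho^2g_{S^{2n+1}}$. The difference has radial component $u=(\rho_\lambda/\rho')^2-1$, no mixed components, and tangential trace $O_1(\rho^{-2\tau})$. The mass integrand is therefore $(2n+1)\rho_\lambda^2u/\rho+O(\rho_\lambda^2\rho^{-1-2\tau})$. Since $\rho^{2n-2\tau}\rho_\lambda^2\to0$, this gives $E=\lim\frac12\rho^{2n}(\rho_\lambda^2-\rho'^2)$. Finally $H=(2n+1)\rho'/\rho$ and $\rho^{2n+2}T^2\to0$, which yields \eqref{energy}.

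The scalar curvature of an orbit is $R_\Sigma=4n(n+1)Q^{-2}-2nb^2$, and $Q^{-2}=(b/V)^{1/(n+1)}$. The function
\begin{equation}\label{defU}
U(x,\kappa,b)=R_\Sigma-2\kappa^2+(2n+1)\ell
=4n(n+1)\Big(\frac bV\Big)^{\frac1{n+1}}-2nb^2-2\kappa^2+(2n+1)\ell
\end{equation}
is thus strictly concave in $(\kappa,b)\in\mathbb{R}\times(0,\infty)$. Write $\hat\mu=8\pi\mu$, $J_s=8\pi J(\partial_s)$ and $J_\psi=8\pi J(\eta)/P$.

\begin{prop}\label{prop:ode}
If \eqref{outer} holds, then for $s>0$
\begin{align}
2\theta\dot\theta&=U-\ve\theta^2-c\theta^2\dot\beta^2-c(\sigma_k-T\dot\beta)^2-2\left(\hat\mu-\frac{T}{H}J_s\right),\label{ode1}\\
\dot\kappa&=-(\ve+c\dot\beta)\kappa+\frac{J_\psi}{H},\qquad\quad\dot b=\left(\ve\dot\beta-\frac1{2n+1}\right)b.\label{ode2}
\end{align}
If in addition the dominant energy condition holds, then $U\geq0$ on $\partial M$.
\end{prop}

\begin{proof}
The second fundamental form of an orbit has $|II|^2=H^2/(2n+1)+c\sigma^2$, and $R=R_\Sigma-2H'-H^2-|II|^2$. Hence \eqref{constraints} becomes
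\begin{align}
2\hat\mu&=U-2H'-\ve H^2-c\sigma^2+2k_aT+cT^2-c\sigma_k^2,\label{ham}\\
J_s&=-T'+Hk_a-\frac{HT}{2n+1}-c\sigma\sigma_k,\qquad\quad J_\psi=\frac{j'}{PV}.\label{mom}
\end{align}
The function $k_a$ cancels from $\hat\mu H-J_sT$. Since $\sigma=H\dot\beta$,
\[
H(\sigma^2+\sigma_k^2)-2T\sigma\sigma_k=H\left(\theta^2\dot\beta^2+(\sigma_k-T\dot\beta)^2\right),
\]
and \eqref{ode1} follows. Equations \eqref{ode2} follow from \eqref{mom} together with $P=\rho e^{c\beta}$ and $b=\rho^{-1}e^{\ve\beta}$. Under the dominant energy condition, \eqref{ode1} gives $0<\theta^2(x)\leq\int_{x_0}^xU$ for all $x>x_0$. This forces $U\geq0$ at $x_0$.
\end{proof}

\subsection{Stationary solutions}
Consider a spacetime metric
\begin{equation}\label{stat}
\mathbf g=-N^2dt^2+ds^2+P^2(d\psi+A-Wdt)^2+Q^2g_{FS}
\end{equation}
with coefficients depending only on $s$. We use the convention $k=-\frac12L_{\mathbf n}\mathbf g$, where $\mathbf n$ is the future unit normal. The level sets of $t$ then have $k_a=k_b=k_c=0$ and $\kappa=-PW'/2N$. Put $p_0=N'/N$, $\cV=NV$ and $\Theta=\cV'/\cV=p_0+H$. The vacuum equations $\mathrm{Ric}(\mathbf g)=-\ell\mathbf g$ say that $j$ is constant and
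\begin{gather}
\begin{aligned}\label{E1}
p_0'+\Theta p_0&=2\kappa^2+\ell,\\
p_1'+\Theta p_1&=2nb^2-2\kappa^2+\ell,\\
p_2'+\Theta p_2&=(2n+2)Q^{-2}-2b^2+\ell,
\end{aligned}\\
U=2p_0H+cH^2-c\sigma^2=2p_0p_1+4np_2(p_0+p_1)+2n(2n-1)p_2^2.\label{E2}
\end{gather}
In particular
\begin{equation}\label{E3}
\cV^{-1}(\cV\sigma)'=(2n+2)(b^2-Q^{-2})-2\kappa^2.
\end{equation}

The Myers-Perry(-AdS) exterior, in the form given in \cite{KLR} and \cite[Appendix B]{KK}, is the solution on $r>r_+$ with
\begin{equation}\label{MPmetric}
\begin{gathered}
Q=r,\qquad P=r\sqrt{1+y},\qquad ds=\frac{dr}{\sqrt f},\qquad N=\frac{r\sqrt f}{P},\qquad W=\frac{j}{(n+1)r^{2n}P^2},\\
y=Y\Big(\frac{r_+}{r}\Big)^{2n+2},\qquad f=1+\lambda r^2-(1+Y+L)\Big(\frac{r_+}{r}\Big)^{2n}+y,
\end{gathered}
\end{equation}
where $j=(n+1)r_+^{2n+1}\sqrt{Y(1+Y)(1+L)}$. We have $r_+\partial_rf(r_+)=2(n+(n+1)L-Y)$, and under \eqref{range} $f$ is positive for $r>r_+$. The rotation parameter $a\geq0$ and the angular velocity $\Omega=W(r_+)$ satisfy
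\begin{equation}\label{aOmega}
a^2=\frac{Yr_+^2}{(1+Y)(1+L)},\qquad\Omega^2=\frac{Y(1+L)}{(1+Y)r_+^2}.
\end{equation}
So $\Omega^2\leq\lambda$ if and only if $Y\leq L$.

It is convenient to introduce
\begin{equation}\label{vars}
\begin{gathered}
\varphi=\frac{\sqrt f}{r},\qquad z=\frac{y}{1+y},\qquad\Gamma=1-z,\qquad q=\frac{a^2}{r^2},\\
\nu=\lambda a^2+q-z,\qquad\gamma=(n+1)z\Gamma,\qquad\chi=2n+1-(n+1)z.
\end{gathered}
\end{equation}
A subscript $+$ will denote the value at $r_+$. Substitution in \eqref{MPmetric} gives
\begin{equation}\label{ids}
\begin{gathered}
aW=z,\qquad a^2\varphi^2=\nu/\Gamma,\qquad qN^2=\nu,\qquad\nu_+=0,\\
r\partial_rx=\chi,\qquad r\partial_rz=-2\gamma,\qquad r\partial_rq=-2q,\\
H=\chi\varphi,\qquad\kappa=(n+1)W,\qquad\sigma=-a\varphi\kappa,\qquad b=1/(r\sqrt\Gamma),
\end{gathered}
\end{equation}
and \eqref{range} implies
\begin{equation}\label{subext}
q_+\leq\gamma_+.
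\end{equation}
Inserting $\theta=\chi\varphi$ and $\rho=r(1+y)^{1/(4n+2)}$ into \eqref{energy} gives the energy stated in \eqref{charges}.

\section{The Comparison Argument}\label{sec3}

Fix a data set as in \eqref{data}, \eqref{decay} and \eqref{outer}, and fix a black hole \eqref{MPmetric} with the same horizon area. We call the latter the \emph{model}. Since $\chi>0$, every function on the model is a function of $x\in[x_0,\infty)$, and the two geometries will be compared at equal values of $x$. Model quantities which also make sense for the data carry a subscript $0$, as in $H_0,\kappa_0,b_0,j_0,E_0,\cJ_0$.

\subsection{The barrier}
Given functions $v(x)$ and $w(x)$, define
\begin{equation}\label{defh}
h(x,\kappa,b)=H_0-v(\kappa-\kappa_0)-w(b-b_0),\qquad S=v\kappa-\frac{n+1}{n}wb.
\end{equation}
We will make one of two choices, each paired with a set $\cK_x$ of allowed values of $(\kappa,b)$.
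\begin{enumerate}
\item[(I)] Let $v=a\varphi$ and $w=0$, so that $h=\varphi(2n+1-a\kappa)$. Here $\cK_x$ is the curve $\{(j_0/PV,\,P^{1+1/n}V^{-1/n}):P>0\}$, on which $j=j_0$.
\item[(II)] Suppose that $\lambda=1$ and $\Omega\leq1$. Let
\[
v=\frac{P_0(\Omega-W)}{N},\qquad w=\frac{n}{n+1}\frac{v\kappa_0+\sigma_0}{b_0},\qquad\cK_x=\mathbb{R}\times(0,\infty).
\]
\end{enumerate}
In (II), $v$ is the speed of the horizon generator $\partial_t+\Omega\partial_\psi$ relative to the normal observers. With either choice, $S=-\sigma_0$ at the \emph{model point} $(\kappa_0,b_0)$. If $a=0$ then $v=w=0$. If $a>0$, then \eqref{ids} shows that in case (II)
\begin{equation}\label{vwII}
v=\frac{\nu+\zeta}{\sqrt{\Gamma\nu}},\qquad w=\frac{nz\zeta}{\sqrt{q\nu}},\qquad\text{where }\ \zeta=q_+-q,\quad\nu+\zeta=z_+-z.
\end{equation}

Now set
\begin{equation}\label{defG}
h_1=\left(\partial_x-\ve\kappa\partial_\kappa-\frac{b}{2n+1}\partial_b\right)h,\qquad G=2hh_1+\ve h^2-cS^2-U.
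\end{equation}
These are functions of $(x,\kappa,b)$ determined by the model alone. Expanding, we find
\begin{gather}
G=2\cQ(\kappa,b)-4n(n+1)(b/V)^{\frac1{n+1}}+(\text{affine in }\kappa,b),\label{Gshape}\\
\cQ=(1-v^2)\kappa^2+vw\kappa b+\Big(n-\frac{w^2}{n}\Big)b^2+(v\kappa+wb)(\dot v\kappa+\dot wb).\label{defQ}
\end{gather}

The functions $v/\varphi$ and $w/\varphi$ are smooth up to $x_0$. In case (II) this holds because $\Omega\leq1$ excludes extremality, so that $\nu$ has a simple zero at $r_+$. Thus $h=\varphi\cB$, with $\cB$ affine in $(\kappa,b)$ and smooth up to $x_0$. It follows that $G$ is also smooth up to $x_0$, and
\begin{equation}\label{Ghor}
G(x_0,\cdot)=\alpha\,\cB(x_0,\cdot)^2-U(x_0,\cdot),\qquad\alpha:=\frac{d(\varphi^2)}{dx}(x_0)\geq0.
\end{equation}
The constant $\alpha$ vanishes precisely when the model is extreme.

\begin{lemma}\label{lem:identity}
Evaluate $h$, $h_1$, $S$ and $G$ along the data, and let $D=h-\theta$. Then for $s>0$
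\begin{equation}\label{identity}
2\theta\dot D+\big(2h_1+\ve(h+\theta)\big)D=G+c(\theta\dot\beta+S)^2+c(\sigma_k-T\dot\beta)^2+2\mathfrak m,
\end{equation}
where $\mathfrak m=\hat\mu-(TJ_s+v\theta J_\psi)/H$. If $|v|<1$ and the dominant energy condition holds, then $\mathfrak m\geq0$, with equality only where $\mu=0$.
\end{lemma}

\begin{proof}
By \eqref{ode2} we have $\dot h=h_1+cS\dot\beta-vJ_\psi/H$. Multiply this by $2\theta$, subtract \eqref{ode1}, and complete the square in $\dot\beta$. The result is
\[
2\theta\dot D=2\theta h_1+\ve\theta^2-cS^2-U+c(\theta\dot\beta+S)^2+c(\sigma_k-T\dot\beta)^2+2\mathfrak m.
\]
Since $2\theta h_1+\ve\theta^2=2hh_1+\ve h^2-(2h_1+\ve(h+\theta))D$, this is \eqref{identity}. The last claim holds because $T^2+v^2\theta^2<H^2$.
\end{proof}

\begin{lemma}\label{lem:critical}
For each $x\geq x_0$, the restriction of $G(x,\cdot)$ to $\cK_x$ vanishes at the model point and has a critical point there.
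\end{lemma}

\begin{proof}
By continuity we may assume $x>x_0$. All quantities in this proof are evaluated on the model, so we omit the subscript $0$. Applying \eqref{identity} to the model itself gives $G=0$, that is, $2Hh_1+\ve H^2-c\sigma^2=U$. Comparison with \eqref{E2} yields $h_1+\ve H=\Theta$.

Now differentiate \eqref{defG}, using $S=-\sigma$, $H\dot v=v'$ and $H\dot w=w'$:
\begin{align*}
\tfrac12\partial_\kappa G&=2\kappa-v'-v(\Theta-\ve H-c\sigma),\\
\tfrac12\partial_bG&=-\tfrac12\partial_bU-w'-w\left(\Theta+\ve\sigma-\tfrac{H}{2n+1}\right).
\end{align*}
We have $\Theta-\ve H-c\sigma=p_0-p_1$ and $b'/b=\ve\sigma-H/(2n+1)$, so
\begin{equation}\label{grad}
\tfrac12\partial_\kappa G=2\kappa-\frac PN\Big(\frac{Nv}{P}\Big)',\qquad
\tfrac12b\,\partial_bG=2n(b^2-Q^{-2})-\frac{(\cV wb)'}{\cV}.
\end{equation}
Since $\cV\kappa=jN/P$ with $j$ constant, the first formula also gives $\frac12\kappa\partial_\kappa G=2\kappa^2-\cV^{-1}(\cV v\kappa)'$.

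In case (I), the tangent to $\cK_x$ is $-c\kappa\partial_\kappa+\ve b\partial_b$, and $v\kappa=-\sigma$, $w=0$. The tangential derivative of $G/2$ is
\[
-c\left(2\kappa^2+\cV^{-1}(\cV\sigma)'\right)+2n\ve(b^2-Q^{-2}),
\]
which vanishes by \eqref{E3}. In case (II) we have $(Nv/P)'=-W'=2N\kappa/P$. Hence $\partial_\kappa G=0$ and $(\cV v\kappa)'=2\cV\kappa^2$. As $wb=\frac{n}{n+1}(v\kappa+\sigma)$, equations \eqref{E3} and \eqref{grad} then give $\partial_bG=0$.
\end{proof}

\subsection{Comparison and rigidity}
In Sections \ref{sec4} and \ref{sec5} we will verify the following three properties for both choices of barrier.
\begin{enumerate}
\item[(P1)] $|v|<1$ for $x>x_0$.
\item[(P2)] For each $x\geq x_0$, we have $G(x,\cdot)>0$ on $\cK_x$ away from the model point.
\item[(P3)] The set $\{U(x_0,\cdot)\geq0\}\cap\cK_{x_0}$ is connected.
\end{enumerate}

\begin{prop}\label{prop:comparison}
Assume the dominant energy condition and \textup{(P1)--(P3)}. In case \textup{(I)} assume also that $j\equiv j_0$. Then
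\begin{equation}\label{comparison}
E-E_0\geq\Omega(\cJ-\cJ_0),
\end{equation}
with equality if and only if the data are a slice of the model with $\cJ=\cJ_0$.
\end{prop}

\begin{proof}
The values $(\kappa,b)$ of the data lie in $\cK_x$, so the right side of \eqref{identity} is nonnegative. Therefore
\begin{equation}\label{mono}
\dot D+\mathcal CD\geq0,\qquad\mathcal C:=\frac{2h_1+\ve(h+\theta)}{2\theta}.
\end{equation}

\emph{Step 1: the horizon.} We claim that $\cB(x_0,\cdot)>0$ on the set in (P3). This set contains the model point, by \eqref{Ghor} and Lemma \ref{lem:critical}, and at that point $\cB=\chi_+>0$. If $\cB$ vanished at another point of the set, then $G=-U\leq0$ there, contrary to (P2). The claim now follows from connectedness.

By Proposition \ref{prop:ode}, the boundary value of the data lies in this set. So $\cB>0$ along the data near $\partial M$. The function $\varphi^2$ is analytic in $x$ and vanishes at $x_0$, whence $\dot\varphi/\varphi\to+\infty$ as $x\to x_0$. It follows that $h>0$ and
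\[
h_1=\varphi\left(\cB\dot\varphi/\varphi+O(1)\right)>0
\]
on some interval $(x_0,x_1]$. There $\mathcal C>0$, so \eqref{mono} gives $\dot D>0$ wherever $D<0$. As $D$ is continuous and $D(x_0)=0$, we conclude that $D\geq0$ on $[x_0,x_1]$. Moreover $D\exp\int_{x_1}^x\mathcal C$ is nondecreasing on $(x_0,\infty)$ by \eqref{mono}. Hence $D\geq0$ everywhere.

\emph{Step 2: infinity.} Let $\bar H=(2n+1)\rho_\lambda/\rho$ and $\delta=\min\{\tau,2\}$. Then $\theta/\bar H=1+O(\rho^{-\delta})$ and $H_0/\bar H=1+O_1(\rho^{-2})$. Applying \eqref{energy} to both the data and the model gives
\[
V\rho_\lambda(H_0-\theta)\to(2n+1)(E-E_0).
\]
In case (I) we have $v=O_1(\bar H)$ and $w=0$. In case (II), \eqref{vwII} shows that $v=\Omega+O_1(\rho^{-2})$ and $w=O_1(\rho^{-2n-1})$. Also $\rho/P$, $\rho/P_0$, $\rho b$ and $\rho b_0$ all tend to $1$. So in both cases
\[
V\rho_\lambda(h-H_0)=-v\rho_\lambda\Big(\frac jP-\frac{j_0}{P_0}\Big)-V\rho_\lambda w(b-b_0)\to-(2n+1)\Omega(\cJ-\cJ_0),
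\]
where the limit is zero in case (I). Thus
\begin{equation}\label{limit}
0\leq\lim_{x\to\infty}V\rho_\lambda D=(2n+1)\big(E-E_0-\Omega(\cJ-\cJ_0)\big),
\end{equation}
which is \eqref{comparison}.

\emph{Step 3: equality.} Since $j$ is bounded, $\kappa=O(\rho^{-2n-2})$. The estimates of Step 2 then give $h=\bar H(1+O(\rho^{-\delta}))$ and $h_1=d\bar H/dx+O(\bar H\rho^{-\delta})$. Consequently
\[
\mathcal C=\frac{d}{dx}\log\bar H+\ve+O(\rho^{-\delta})=\frac{d}{dx}\log(V\rho_\lambda)+O(\rho^{-\delta}),
\]
and $\exp\int_{x_1}^x\mathcal C$ is asymptotic to a positive multiple of $V\rho_\lambda$. If equality holds in \eqref{comparison}, the nonnegative nondecreasing function $D\exp\int_{x_1}^x\mathcal C$ therefore tends to zero. So $D\equiv0$, and every term on the right of \eqref{identity} vanishes. By (P2) and Lemma \ref{lem:identity},
\begin{equation}\label{rigid}
P=P_0,\qquad Q=r,\qquad\kappa=\kappa_0,\qquad\theta=H_0,\qquad\sigma_k=T\sigma_0/H_0,\qquad\mu=J=0.
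\end{equation}

It remains to construct the embedding. Define $\vartheta(s)$ for $s>0$ by $H=H_0\cosh\vartheta$ and $T=-H_0\sinh\vartheta$. Let $r(s)$ be the model radius at $x(s)$, so that $r'=\sqrt f\cosh\vartheta$. Solve $t'=N^{-1}\sinh\vartheta$ and $\Psi'=Wt'$, and map $(s,p)\in(0,\infty)\times S^{2n+1}$ to $(t(s),r(s),e^{i\Psi(s)}p)$. This is an equivariant embedding because $r'>0$. In terms of the orthonormal vectors $e_0=N^{-1}(\partial_t+W\partial_\psi)$ and $e_r=\sqrt f\partial_r$, it sends $\partial_s$ to $\sinh\vartheta\,e_0+\cosh\vartheta\,e_r$. It is thus an isometry, with unit normal $\cosh\vartheta\,e_0+\sinh\vartheta\,e_r$.

The induced extrinsic curvature is invariant. Its part tangent to the orbits is $-\sinh\vartheta$ times the second fundamental form of the orbits in the model slice, and by \eqref{rigid} this agrees with the given $T$ and $\sigma_k$. Its mixed component is $\kappa_0$, since $\vartheta$ is constant on each orbit. The remaining component $k_a$ is determined from the others by \eqref{mom}, as $J_s=0$ and $H>0$. So the induced extrinsic curvature is $k$.

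Conversely, the product $\theta_+\theta_-$ of an orbit does not depend on the slice containing it. On any slice of the model we thus have $\theta=H_0$, and $E=E_0$ by \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Conserved Angular Momentum}\label{sec4}

\begin{prop}\label{prop:I}
The barrier \textup{(I)} satisfies \textup{(P1)--(P3)} for every model in the range \eqref{range}.
\end{prop}

\begin{proof}
We first show that $|v|<1$ and $1-v^2+v\dot v>0$. This is trivial if $a=0$. Otherwise $v^2=\nu/\Gamma$, and \eqref{ids} gives
\[
1-v^2=\frac{1-\lambda a^2-q}{\Gamma},\qquad\chi(1-v^2+v\dot v)=\frac{(2n+1)(1-\lambda a^2-q)-q}{\Gamma}.
\]
Since $q\leq q_+$ and $\nu_+=0$, we have $1-\lambda a^2-q\geq\Gamma_+>0$. By \eqref{subext} we have $q\leq\gamma_+<(n+1)\Gamma_+$. Both expressions are therefore positive. They are also smooth up to $x_0$.

Fix $x\geq x_0$ and parametrize $\cK_x$ by $u=\rho/P\in(0,\infty)$. Then $\kappa$ is a constant multiple of $u$, and
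\[
R_\Sigma=\frac{2n}{\rho^2}F(u),\qquad F(u)=2(n+1)u^{-\frac1n}-u^{-\frac{2(n+1)}{n}}.
\]
The function $F$ increases on $(0,1]$ and decreases on $[1,\infty)$. It is strictly concave on $(0,1]$, because
\[
F''(u)=\frac{2(n+1)}{n^2}\,u^{-\frac1n-2}\left(n+1-(3n+2)u^{-\frac{2n+1}{n}}\right).
\]
The model has $P_0\geq r$, so its parameter value is some $u_0\leq1$. The tangent line to $F$ at $u_0$ has nonnegative slope, and hence lies strictly above the graph of $F$ at every $u\neq u_0$.

As $w=0$, it follows from \eqref{defG} and \eqref{defQ} that $G+R_\Sigma$ is a polynomial of degree at most two in $\kappa$, with $\kappa^2$ coefficient $2(1-v^2+v\dot v)>0$. So $G+R_\Sigma$ is convex in $u$. By Lemma \ref{lem:critical}, the graphs of $G+R_\Sigma$ and $R_\Sigma$ have a common tangent line at $u_0$. The first lies above this line and the second lies strictly below it for $u\neq u_0$. This proves (P2).

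Finally, $U$ is concave in $u$ on $(0,1]$ and decreasing on $[1,\infty)$. Its superlevel sets are therefore intervals, which gives (P3).
\end{proof}

We now prove Theorem \ref{thm1}. Since $J(\eta)=0$, equation \eqref{mom} shows that $j\equiv(2n+1)\cJ$. Replacing $k$ by $-k$ if necessary, we may assume $\cJ\geq0$.

First take as model the extreme black hole of area $\cA$. Then $\alpha=0$ in \eqref{Ghor}, so (P2) says that $U(x_0,\cdot)\leq0$ for all $P$ when $j=j_0$. At fixed $x$ and $P$, the function $U$ is strictly decreasing in $j^2$. If $\cJ>\cJ_{\mathrm{ext}}(\cA)$, the data would thus have $U<0$ on $\partial M$, contrary to Proposition \ref{prop:ode}. Hence $\cJ\leq\cJ_{\mathrm{ext}}(\cA)$.

There is then a model with area $\cA$ and $\cJ_0=\cJ$. Propositions \ref{prop:comparison} and \ref{prop:I} give \eqref{main1} together with its equality case.\qed

\begin{remark}
The function $\cJ_{\mathrm{ext}}$ is increasing, and $E_{\mathrm{MP}}$ is nondecreasing in $\cA$ by the first law of black hole mechanics \cite{GPP}. Theorem \ref{thm1} therefore contains a mass-angular momentum inequality: $E$ is at least the energy of the extreme Myers-Perry(-AdS) black hole with angular momentum $|\cJ|$. For $n=1$ and $\lambda=0$ this reads $m^3\geq\frac98\cJ^2$, which is the bound of \cite{AKK} in our normalization.
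\end{remark}

\section{Proof of Theorem \ref{thm2}: The Hawking-Reall Threshold}\label{sec5}

In this section $\lambda=1$. The function $j$ may now vary, so $G$ must be controlled on the whole half plane.

\begin{prop}\label{prop:II}
The barrier \textup{(II)} satisfies \textup{(P1)--(P3)} for every model with $\Omega\leq1$.
\end{prop}

\begin{proof}
Property (P3) holds because $U$ is concave. For (P2) it suffices to show that $\cQ\geq0$ when $x>x_0$. Indeed, \eqref{Gshape} then shows that $G$ is convex, and by continuity this remains true at $x_0$. The Hessian of $G$ is positive in every direction with a nonzero $b$-component, owing to the term $-b^{1/(n+1)}$. It is also positive in the direction $\partial_\kappa$, by \eqref{squares} below if $x>x_0$ and by \eqref{Ghor} if $x=x_0$. So $G$ is strictly convex, and (P2) follows from Lemma \ref{lem:critical}.

If $a=0$ then $v=w=0$ and $\cQ=\kappa^2+nb^2$, so nothing remains to be proved. Assume $a>0$. From \eqref{ids} we obtain
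\begin{equation}
N^2(1-v^2)=N^2-P_0^2(\Omega-W)^2=1+(1-\Omega^2)r^2-\frac{r^2y}{a^2}(1-a\Omega)^2.
\end{equation}
This vanishes at $r_+$. It is strictly increasing in $r$, since $\Omega\leq1$, $a\Omega=z_+<1$, and $r^2y$ is a positive multiple of $r^{-2n}$. This proves (P1).

Next set $K=\kappa/\sqrt\Gamma$ and $B=nzb/\sqrt q$. It is shown in Appendix \ref{appA} that
\begin{align}\label{squares}
\begin{split}
\chi\cQ={}&(2n+1)(1-v^2)\kappa^2+\frac{q(\nu+\zeta)^2-\gamma\zeta^2}{\nu^2}(K+B)^2\\
&+\frac\Gamma n\left(\frac{(2n+1+nz)q}{z^2}-\frac{(2n+1)(n+1)\zeta^2}{\nu}\right)B^2.
\end{split}
\end{align}
The first coefficient is positive by (P1).

For the second, let $\xi=r_+^2/r^2\in(0,1)$, so that $y=Y\xi^{n+1}$ and $q=q_+\xi$. The arithmetic-geometric mean inequality gives $1-\xi^{n+1}\geq(n+1)\xi^{n/2}(1-\xi)$. Using this and \eqref{subext},
\begin{equation}\label{amgm}
\frac{(\nu+\zeta)^2}{\gamma}=\frac{Y(1-\xi^{n+1})^2}{(n+1)(1+Y)^2\xi^{n+1}}\geq\gamma_+\frac{(1-\xi)^2}{\xi}\geq q_+\frac{(1-\xi)^2}{\xi}=\frac{\zeta^2}{q}.
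\end{equation}
So the second coefficient is nonnegative.

For the third, note that (P1) and \eqref{vwII} give $\Gamma\nu>(\nu+\zeta)^2$. Combined with \eqref{amgm}, this yields $q\nu>\gamma\zeta^2/\Gamma=(n+1)z\zeta^2$. The last bracket in \eqref{squares} is therefore at least $(2n+1)q(z^{-2}-z^{-1})$, which is positive.
\end{proof}

We now prove Theorem \ref{thm2}, assuming as before that $\cJ\geq0$. If $\cJ\leq\cJ_*(\cA)$, the model with area $\cA$ and $\cJ_0=\cJ$ has $Y\leq L$, that is, $\Omega\leq1$. Propositions \ref{prop:comparison} and \ref{prop:II} then give (i). For (ii), apply the same propositions to the model with $Y=L=r_*^2$. It has $\Omega=1$, and by \eqref{charges}
\[
E_0-\cJ_0=\frac12r_*^{2n}+\frac{n}{2n+1}r_*^{2n+2}.
\]

For (iii), we surround this last model with a distant shell of rotating matter. Let $\Delta=(2n+1)(\cJ-\cJ_*)>0$. Fix a smooth nondecreasing function $\phi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For large $x_2$ put
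\[
P=P_0(x),\qquad Q=r(x),\qquad j=j_0+\Delta\,\phi(x-x_2),\qquad k_a=k_b=k_c=0.
\]
Let $H=H_0$ for $x\leq x_2$, and continue $H$ by solving
\begin{equation}\label{shell}
2H\dot H=U-\ve H^2-cH^2\dot\beta^2-\frac{2H}{PV}\frac{dj}{dx}.
\end{equation}
As long as $H>0$, setting $ds=dx/H$ defines data of the form \eqref{data}. By \eqref{ham} and \eqref{mom} these satisfy $J_s=0$ and $\hat\mu=J_\psi\geq0$, so the dominant energy condition holds.

The function $\Upsilon=\rho^{2n+2}(H_0^2-H^2)$ vanishes for $x\leq x_2$, and by \eqref{shell}
\[
\dot\Upsilon+c\dot\beta^2\Upsilon=2\rho^{2n+2}(\kappa^2-\kappa_0^2)+\frac{2\rho H}{P}\frac{dj}{dx}.
\]
The right side is nonnegative, so $\Upsilon\geq0$ and $H\leq H_0$. The first term on the right and the coefficient $\dot\beta^2$ are both $O(\rho^{-2n-2})$. Hence $\Upsilon$ and $\dot\Upsilon$ are bounded independently of $x_2$. For large $x_2$ it follows that $H$ stays positive, and that $H=H_0+O_1(\rho^{-2n-2})$.

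The data are therefore asymptotically hyperbolic, with angular momentum $\cJ$ and boundary area $\cA$. All orbits other than the boundary have $\theta_\pm>0$, so the boundary is outermost by the maximum principle. As $x_2\to\infty$ we have $\rho H/P\to2n+1$ on the shell, and so $\Upsilon(\infty)\to2(2n+1)\Delta$. By \eqref{energy},
\[
E-E_0=\frac{\Upsilon(\infty)}{2(2n+1)^2}\to\cJ-\cJ_*.
\]
This proves (iii).\qed

\section{Proof of Theorem \ref{thm3}: Black Hole Uniqueness}\label{sec6}

By a \emph{stationary $\mathrm{U}(n+1)$-invariant vacuum black hole exterior} we mean a solution \eqref{stat} of $\mathrm{Ric}(\mathbf g)=-\ell\mathbf g$ for $s\in(s_0,\infty)$, with $s_0\geq-\infty$ and $N,P,Q>0$, that satisfies two conditions.
\begin{enumerate}
\item[(a)] As $s\to\infty$, the slices satisfy \eqref{decay} and $N/\rho_\lambda\to1$.
\item[(b)] As $s\to s_0$, we have $N\to0$, the functions $P$ and $Q$ have positive limits, and $p_1$, $p_2$ and $p_0p_1$ remain bounded.
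\end{enumerate}
Condition (b) holds at a regular nondegenerate horizon, where $p_0\sim(s-s_0)^{-1}$ and $p_1=O(s-s_0)$. It also holds at a regular degenerate horizon, where $s_0=-\infty$ and all the $p_i$ are bounded.

The proof is based on two functions which vanish for \eqref{MPmetric}. Let $X_1=P^2Q^{2n}$ and $X_2=Q^{2n+2}$, and define
\begin{equation}
\Phi=\frac{(X_1-X_2)'}{\cV},\qquad 2nZ=2p_0p_1+2np_2^2-2nb^2+2\kappa^2-\ell.
\end{equation}

\begin{lemma}\label{lem:unique}
Every solution of the vacuum equations of the form \eqref{stat} satisfies
\begin{equation}\label{uniqsys}
\Big(\frac{X_1'}{\cV}\Big)'=-\frac{2nX_1Z}{\cV},\qquad\Big(\frac{X_2'}{\cV}\Big)'=\frac{(2n+2)X_2Z}{\cV},\qquad(\cV^2Z)'=-\frac{2\cV^3\Phi}{Q^{2n+4}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1=X_1'/X_1=2p_1+2np_2$ and $u_2=X_2'/X_2=(2n+2)p_2$. Then
\[
\frac{\cV}{X_i}\Big(\frac{X_i'}{\cV}\Big)'=(u_i'+\Theta u_i)+u_i(u_i-2\Theta).
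\]
By \eqref{E1}, for $i=1$ and $i=2$ respectively this equals
\begin{gather*}
4n(n+1)Q^{-2}-4np_2(p_0+p_1)-4p_0p_1-4n^2p_2^2-4\kappa^2+(2n+2)\ell,\\
\frac{n+1}{n}\left[4n(n+1)Q^{-2}-4np_2(p_0+p_1)-4n(n-1)p_2^2-4nb^2+2n\ell\right].
\end{gather*}
Equation \eqref{E2} states that
\[
4n(n+1)Q^{-2}-4np_2(p_0+p_1)=2p_0p_1+2n(2n-1)p_2^2+2nb^2+2\kappa^2-(2n+1)\ell.
\]
Substituting this gives $-2nZ$ and $(2n+2)Z$, as claimed.

For the last equation, differentiate $Z$ using \eqref{E1}, $b'=(p_1-2p_2)b$ and $\kappa'=-u_1\kappa$. This produces
\[
2nZ'=-2\Theta\left(2p_0p_1+2np_2^2+2\kappa^2-\ell\right)+4nb^2(p_0-p_1)+4nu_2Q^{-2}.
\]
Hence $Z'+2\Theta Z=-2(b^2u_1-Q^{-2}u_2)=-2Q^{-2n-4}(X_1-X_2)'$.
\end{proof}

Set $\Pi=2nX_1+(2n+2)X_2>0$ and $I=-\cV^2Z\Phi$. Lemma \ref{lem:unique} gives $\Phi'=-\Pi Z/\cV$, and therefore
\begin{equation}\label{robinson}
I'=\frac{2\cV^3\Phi^2}{Q^{2n+4}}+\Pi\cV Z^2\geq0,\qquad(\Phi^2)'=\frac{2\Pi I}{\cV^3}.
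\end{equation}
By (b) and the constancy of $j$, both $Z$ and $(X_1-X_2)'$ are bounded near the horizon. So $I=-\cV Z(X_1-X_2)'\to0$ as $s\to s_0$. It follows from \eqref{robinson} that $I\geq0$ everywhere, and then that $\Phi^2$ is nondecreasing. On the other hand, $X_1-X_2=Q^{2n+2}(e^{2\beta}-1)$, so (a) gives $\Phi=O(\rho^{-\tau})$ at infinity. Hence $\Phi\equiv0$, and consequently $Z\equiv0$.

The equations can now be integrated. By \eqref{uniqsys}, the function $X_2'/\cV=(2n+2)QQ'/NP$ is constant, and by (a) its value is $2n+2$. Thus $NP=QQ'$. In particular $r=Q$ is a coordinate, with range $(r_+,\infty)$ for some $r_+>0$. The function $f=Q'^2$ tends to zero at $r_+$, and $N=r\sqrt f/P$.

Since $X_1-X_2$ is constant, we have $P^2=r^2(1+y)$ with $y=Y(r_+/r)^{2n+2}$ for some $Y>-1$. The last equation of \eqref{E1} becomes
\[
\partial_r(r^{2n}f)=(2n-2y)r^{2n-1}+\ell r^{2n+1}.
\]
Together with $f(r_+)=0$, this shows that $f$ is as in \eqref{MPmetric}. Integrating $W'=-2N\kappa/P$ gives the function $W$ of \eqref{MPmetric} up to a constant, which is removed by adding a multiple of $t$ to $\psi$.

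It remains to check the relation among the constants. As $r\to r_+$,
\[
p_2\to0,\qquad b^2\to\frac{1+Y}{r_+^2},\qquad2p_0p_1\to\frac{2(n+(n+1)L-Y)(1-nY)}{(1+Y)r_+^2}.
\]
The equation $Z=0$ then reduces to $r_+^2(1+Y)\kappa_+^2=(n+1)^2Y(1+L)$. This shows that $Y\geq0$, and that $j$ has the value stated after \eqref{MPmetric}, possibly after reversing $t$. Finally, $f>0$ for $r>r_+$ implies $\partial_rf(r_+)\geq0$, which is the upper bound in \eqref{range}. The spacetime is thus a Myers-Perry(-AdS) exterior.\qed

\appendix
\section{The Sum of Squares}\label{appA}

Here we verify \eqref{squares}. Put $A_1=(\nu+\zeta)K$ and $A_2=\zeta B$. By \eqref{vwII} and the definitions of $K$ and $B$,
\[
v\kappa=\frac{A_1}{\sqrt\nu},\qquad wb=\frac{A_2}{\sqrt\nu},\qquad\kappa^2=\Gamma K^2,\qquad nb^2=\frac{qB^2}{nz^2}.
\]
By \eqref{ids}, the operator $\chi\,d/dx=r\partial_r$ sends $z,\Gamma,q,\zeta,\nu$ to $-2\gamma,\,2\gamma,\,-2q,\,2q,\,2(\gamma-q)$ respectively. Therefore
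\begin{align*}
\chi\sqrt\nu\,\dot v\kappa&=2\gamma K-(n+1)zA_1-(\gamma-q)A_1/\nu,\\
\chi\sqrt\nu\,\dot wb&=2qB+\big(1-2(n+1)\Gamma\big)A_2-(\gamma-q)A_2/\nu.
\end{align*}
Insert these into \eqref{defQ}, and write $X=(A_1+A_2)/\nu$. The middle terms above, together with the terms $-v^2\kappa^2+vw\kappa b-w^2b^2/n$ of $\cQ$, contribute to $\chi\cQ$ the quantity $\nu^{-1}$ times
\begin{multline*}
(A_1+A_2)\big[-(n+1)zA_1+(1-2(n+1)\Gamma)A_2\big]-\chi\Big(A_1^2-A_1A_2+\frac{A_2^2}{n}\Big)\\
=-(2n+1)\Big(A_1^2+\frac{n+1}{n}\Gamma A_2^2\Big).
\end{multline*}
Here we used $\chi=2n+1-(n+1)z=n+(n+1)\Gamma$. It follows that
\[
\chi\cQ=\chi\Gamma K^2+\frac{\chi qB^2}{nz^2}+2X(\gamma K+qB)-(\gamma-q)X^2-\frac{2n+1}{\nu}\Big(A_1^2+\frac{n+1}{n}\Gamma A_2^2\Big).
\]
Now complete the squares in $X$:
\[
2X(\gamma K+qB)-(\gamma-q)X^2=\gamma K^2-qB^2+q(X+B)^2-\gamma(X-K)^2.
\]
Both new squares are multiples of $(K+B)^2$, because
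\[
X+B=\frac{\nu+\zeta}{\nu}(K+B),\qquad X-K=\frac{\zeta}{\nu}(K+B).
\]
Identity \eqref{squares} follows upon noting that $\chi\Gamma+\gamma=(2n+1)\Gamma$, that $A_1^2/\nu=v^2\kappa^2$, and that $\chi-nz^2=\Gamma(2n+1+nz)$.

\end{document}
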